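\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\tr}{\mathsf{t}}
\newcommand{\fa}{\mathsf{f}}
\newcommand{\Con}{\mathsf{C}}
\newcommand{\Ter}{\mathsf{T}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\LA}{\mathcal{LA}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\rec}{\mathsf{rec}\,}
\newcommand{\up}{\mathsf{up}}
\newcommand{\Spec}{\mathsf{Spec}\,}
\newcommand{\Th}{\mathsf{Th}}
\newcommand{\ua}{{\uparrow}}
\newcommand{\da}{{\downarrow}}
\newcommand{\sing}[1]{\{\!|#1|\!\}}
\newcommand{\case}[1]{\par\smallskip\noindent\emph{#1.}}

\title{A Short Proof of Stone Duality for Domain Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

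\begin{document}
\maketitle

\section*{Abstract}
Abramsky's thesis interprets a typed metalanguage twice, by Scott domains and
by propositional theories with a program logic, and proves that the two
interpretations are Stone duals. We give a short proof of this theorem, for
the same types, terms and proof systems. It rests on two observations:
\begin{itemize}
\item A satisfiable formula in prime normal form has a least model, and
whatever holds in that model is provable from the formula. This takes one
induction on formulae, in which recursive types play no part.
\item Send each point to the supremum of the least models of its properties.
The resulting maps form a pre-fixed point for the action of the type
constructors. Recursive types denote minimal solutions, so these maps are
identities.
\end{itemize}
The proof needs no prelocales, no naturality conditions, and no description of
the finite elements of any domain.

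\subsection*{Organization}
Section~1 places the argument among earlier ones. Section~2 collects the
domain theory we use. Section~3 proves the duality for types, and Section~4
for terms. Section~5 mentions what lies beyond.

\section{Introduction}
Our purpose is to simplify the proof of the central result of \cite{Abr87}.
The result concerns the closed types $\sigma$ built from $\mathbf 1$ by
product, function space, coalesced sum, lifting, the lower and upper
powerdomains, and unrestricted recursion. Each has a domain $\Dom(\sigma)$ and
a propositional theory, and the two agree in three respects:
\begin{enumerate}
\item The theory proves exactly the entailments that hold in $\Dom(\sigma)$.
\item Its Lindenbaum algebra is the lattice of compact-open subsets of
$\Dom(\sigma)$, and its spectrum is $\Dom(\sigma)$.
\item The accompanying program logic proves exactly the true properties of
terms.
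\end{enumerate}
These are Theorems 4.2.4, 4.2.5 and 4.3.1 of \cite{Abr87}, and
Theorems~\ref{complete}, \ref{duality} and~\ref{programs} below.

\subsection{Background}
\subsubsection*{Constructions vs.\ Formulae}
The original proof is modular. It introduces a category of prelocales
equivalent to that of Scott domains, orders the prelocales into a large cpo
after Larsen and Winskel \cite{LW84}, and checks six properties (T1)--(T6) for
each constructor. A recursive type then gives a chain of theories and a chain
of domains, and these are shown to be naturally isomorphic. The journal version
\cite{Abr91} and the handbook account \cite[Section~7]{AJ94} keep this plan.
Further treatments are in \cite{Zha91}, \cite[Section~10.5]{AC98} and
\cite[Chapter~7]{GG24}; the last builds on duality for lattices with operators.

One can instead work with the formulae themselves, as Chapter~5 of
\cite{Abr87} does for a single domain equation. The closest work in this style
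is that of Riba and Kejikian \cite{RK25}, continued in \cite{RD26}. On the way
to more expressive logics, they organise the finitary theory around a
conjunctive fragment with a consistency predicate. Their rules differ from
Abramsky's, and their types include neither powerdomains nor coalesced sums.
We follow this direct style. The normal forms, and the plan of reaching
completeness through prime formulae, are Abramsky's. Our calculation with
arrows is the one familiar from information systems \cite{Sco82} and filter
models \cite{BCD83}.

\subsubsection*{Finite Elements vs.\ Minimality}
An induction on formulae does not show that there are \emph{enough} formulae.
For this one usually describes the finite elements of each construction,
follows them through the colimits that solve the domain equations, and writes
down a formula for each. We use instead the minimal invariant property of
recursive domains \cite{SP82,Fre90}. Pitts \cite{Pit96} showed how this
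property frees proofs of computational adequacy from the construction of the
domain. We apply the same idea to the duality theorem in
Proposition~\ref{approx}; this is the step for which we know no precedent.

\subsection{Overview}
The table shows what becomes of each part of the original proof.
\begin{center}\small
\begin{tabular}{|p{9.4cm}|p{4.9cm}|}\hline
In \cite{Abr87} & Here\\ \hline
The category and the cpo of prelocales; continuity of the constructors on it;
passage from semantic to syntactic side conditions & not needed\\ \hline
Normal forms (T2) & Lemma~\ref{nf}\\ \hline
Adequacy of the predicates (T1); prime completeness (T4); joins of step
functions & Lemma~\ref{least}\\ \hline
Bases of the constructions; definability (T5); naturality (T6); reduction to
simultaneous equations; isomorphism of the two chains
& Lemma~\ref{min}, Proposition~\ref{approx}\\ \hline
Nineteen clauses describing the term formers on finite elements
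(Lemma~4.3.3) & continuity of the semantics\\ \hline
\end{tabular}
\end{center}
We treat every type constructor and every term former. Apart from the tube
lemma of general topology, we quote only the facts by which the denotational
semantics is set up. We use no result of \cite{Abr87}, nor Stone's
representation theorem.

\section{Background: Domains}
\subsection{Notation and Constructions}
A \emph{domain} is a Scott domain with its Scott topology, and $K\Omega(D)$ is
its lattice of compact-open sets. We write $\ua S$ and $\da S$ for upper and
lower closures. For a distributive lattice $A$, the space $\Spec A$ consists
of the prime proper filters, with basic open sets $\{\xi : a\in\xi\}$ for
$a\in A$.

We use the following standard representations of the six constructors $F$. The
last column gives the action $F(p,q)$ on continuous maps $p\sqsubseteq\id_D$
and $q\sqsubseteq\id_E$. It is monotone in $p$ and $q$; unary constructors
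ignore $q$.
\begin{center}
\begin{tabular}{|l|l|l|}\hline
domain & elements & action\\ \hline
$D\times E$ & pairs $(a,b)$ & $(a,b)\mapsto(pa,qb)$\\
$D\oplus E$ & pairs $(a,b)$ with $a=\bot$ or $b=\bot$ & $(a,b)\mapsto(pa,qb)$\\
$D_\bot$ & $\bot$, and $\up(a)$ for $a\in D$
 & $\bot\mapsto\bot$, \ $\up(a)\mapsto\up(pa)$\\
$D\to E$ & continuous functions & $g\mapsto q\circ g\circ p$\\
$P_lD$ & non-empty closed sets, under $\subseteq$
 & $S\mapsto$ closure of $p[S]$\\
$P_uD$ & non-empty compact upper sets, under $\supseteq$
 & $S\mapsto\ua p[S]$\\ \hline
\end{tabular}
\end{center}
An \emph{embedding} is a continuous map $e$ for which there is a continuous
$e^R$ with $e^R\circ e=\id$ and $e\circ e^R\sqsubseteq\id$. We put
$|e|=e\circ e^R$. The following facts are standard
\cite[Sections 3--6]{AJ94}.
\begin{itemize}
\item The constructors yield domains. Pairs and functions are ordered, and
their directed suprema computed, pointwise.
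\item If $U\subseteq D$ is open, then $\{S : S\cap U\neq\varnothing\}$ is open
in $P_lD$ and $\{S : S\subseteq U\}$ is open in $P_uD$.
\item Each $F$ is a functor on embeddings, and $|F(e,e')|=F(|e|,|e'|)$.
\end{itemize}

\subsection{Recursive Types}
Type expressions are given by
\[ \sigma ::= \mathbf 1\mid\sigma\times\tau\mid\sigma\oplus\tau\mid\sigma_\bot
\mid\sigma\to\tau\mid P_l\sigma\mid P_u\sigma\mid X\mid\rec X.\sigma . \]
We recall their usual semantics \cite{SP82}, \cite[Section~5]{AJ94}. An
expression with free variables $\vec X$ acts as a functor on tuples of domains
$\vec A$ and of embeddings $\vec e$, compatibly with substitution. A closed
type $\sigma$ denotes a domain $\Dom(\sigma)$, and $\mathbf 1$ denotes a point.
For $R=\rec Y.\sigma$, the domain $R(\vec A)$ is the colimit of
\[ \mathbf 1\to\sigma(\vec A,\mathbf 1)\to
\sigma(\vec A,\sigma(\vec A,\mathbf 1))\to\cdots . \]
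Throughout, we suppress the canonical isomorphism
$\sigma(\vec A,R(\vec A))\cong R(\vec A)$. The colimit embeddings $i_n$ and
the action of $R$ on embeddings then satisfy
\begin{equation}\label{colim}
i_{n+1}=\sigma(\vec{\id},i_n),\qquad \bigsqcup\nolimits_n|i_n|=\id,\qquad
R(\vec e)=\sigma(\vec e,R(\vec e)).
\end{equation}
We need only one consequence of this construction. It is a form of minimal
invariance that allows for nested recursion.

\begin{lemma}[Minimality]\label{min}
For each closed type $\sigma$, let $r_\sigma\sqsubseteq\id$ be a continuous
map on $\Dom(\sigma)$. Suppose that a recursive type and its unfolding carry
the same map, and that $F(r_\sigma,r_\tau)\sqsubseteq r_{F(\sigma,\tau)}$ for
each constructor $F$. Then every $r_\sigma$ is the identity.
\end{lemma}
\begin{proof}
Call an embedding $e$ into $\Dom(\tau)$ \emph{good} if
$|e|\sqsubseteq r_\tau$. We show, by induction on the expression $\sigma$,
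that if $\vec e$ are good embeddings into $\Dom(\vec\tau)$, then
$\sigma(\vec e)$ is a good embedding into $\Dom(\sigma[\vec\tau/\vec X])$. For
closed $\sigma$ this says $\id\sqsubseteq r_\sigma$.

Variables and $\mathbf 1$ are trivial. Constructors preserve goodness, since
$|F(e,e')|=F(|e|,|e'|)\sqsubseteq F(r,r)\sqsubseteq r$. For $R=\rec Y.\sigma$
put $j_n=R(\vec e)\circ i_n$. Then $|j_0|=\bot$, and
$j_{n+1}=\sigma(\vec e,j_n)$ by \eqref{colim}. So the induction hypothesis for
$\sigma$ makes each $j_n$ good in turn. By \eqref{colim} again,
$|R(\vec e)|=\bigsqcup_n|j_n|$, so $R(\vec e)$ is good.
\end{proof}

\section{Domains as Propositional Theories}
We first recall the system of \cite[Section~4.2]{Abr87}.\footnote{We correct
evident misprints. We take the clause for $\Ter(\Box\,\cdot)$ and the meaning
of the generators for $\oplus$ from Section~3.4 of \cite{Abr87}; the clause for
$(\tr\oplus\fa)$ printed in its Section~4.2 does not give an upper set.}
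From now on types are closed, and conjunctions and disjunctions are finite.

\subsection*{Formation Rules and Semantics}
The formulae of each type are built from \emph{generators} by $\wedge$ and
$\vee$, including the empty conjunction $\tr$ and the empty disjunction $\fa$.
A recursive type has the same formulae, satisfaction relation and theory as its
unfolding. For $\phi$ of type $\sigma$ and $\psi$ of type $\tau$, the
generators and their meanings are:
\[\begin{array}{l@{\qquad}lcl}
\sigma\times\tau & (a,b)\models(\phi\times\psi) &\iff&
 a\models\phi\text{ and }b\models\psi\\
\sigma\oplus\tau & (a,b)\models(\phi\oplus\fa) &\iff& a\models\phi\\
 & (a,b)\models(\fa\oplus\psi) &\iff& b\models\psi\\
\sigma_\bot & d\models(\phi)_\bot &\iff& d=\up(a)\text{ with }a\models\phi\\
\sigma\to\tau & g\models(\phi\to\psi) &\iff&
 g(a)\models\psi\text{ whenever }a\models\phi\\
P_l\sigma & S\models\Diamond\phi &\iff& a\models\phi\text{ for some }a\in S\\
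P_u\sigma & S\models\Box\phi &\iff& a\models\phi\text{ for all }a\in S.
\end{array}\]
The $\fa$ in a generator for $\oplus$ is only notation. The type $\mathbf 1$
has no generators, and neither does a type such as $\rec X.X$. The connectives
have their usual meaning. We write $\sem\phi$ for the set of \emph{models} of
$\phi$; by an immediate induction, it is an upper set.

\subsection*{Auxiliary Predicates}
A formula is in \emph{prime normal form} (PNF) if it is a conjunction of
generators whose arguments are in PNF, except that the argument of $\Box$ is a
disjunction of formulae in PNF. \emph{The letters $\alpha,\beta,\gamma$ always
stand for formulae in PNF.} On these, consistency $\Con$ and termination $\Ter$
are defined together. We have $\Con(\tr)$, and
\[\begin{array}{lcl}
\Con(\bigwedge_i(\alpha_i\times\beta_i)) &\equiv&
 \Con(\bigwedge_i\alpha_i)\text{ and }\Con(\bigwedge_i\beta_i)\\
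\Con(\bigwedge_i(\alpha_i\oplus\fa)\wedge\bigwedge_j(\fa\oplus\beta_j))
 &\equiv& \Con(\bigwedge_i\alpha_i)\text{ and }\Con(\bigwedge_j\beta_j),\\
 && \text{and not both }\Ter(\bigwedge_i\alpha_i)\text{ and }
 \Ter(\bigwedge_j\beta_j)\\
\Con(\bigwedge_i(\alpha_i)_\bot) &\equiv& \Con(\bigwedge_i\alpha_i)\\
\Con(\bigwedge_{i\in I}(\alpha_i\to\beta_i)) &\equiv& \forall J\subseteq I.\
 \Con(\bigwedge_{j\in J}\alpha_j)\Rightarrow\Con(\bigwedge_{j\in J}\beta_j)\\
\Con(\bigwedge_i\Diamond\alpha_i) &\equiv& \forall i.\ \Con(\alpha_i)\\
\Con(\bigwedge_i\Box\bigvee_{j\in J_i}\alpha_{ij}) &\equiv&
 \exists h\in\prod_iJ_i.\ \Con(\bigwedge_i\alpha_{i,h(i)}).
\end{array}\]
A conjunction satisfies $\Ter$ when one of its conjuncts does, and
\[\begin{array}{l@{\qquad}l}
\Ter(\alpha\times\beta)\equiv\Ter(\alpha)\text{ or }\Ter(\beta) &
\Ter(\alpha\oplus\fa)\equiv\Ter(\fa\oplus\alpha)\equiv\Ter(\Diamond\alpha)
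 \equiv\Ter(\alpha)\\
\Ter(\alpha\to\beta)\equiv\Con(\alpha)\text{ and }\Ter(\beta) &
\Ter((\alpha)_\bot)\equiv\text{true},\qquad
\Ter(\Box\bigvee_j\alpha_j)\equiv\forall j.\ \Ter(\alpha_j).
\end{array}\]
A formula is in CPNF if it is in PNF and all its subformulae in PNF, itself
included, satisfy $\Con$. We write $\phi\da$ if $\phi$ has the form
$\bigvee_i\alpha_i$ with $\Ter(\alpha_i)$ for all $i$.

\subsection*{Axioms}
The logical axioms say that $\leq$ is a preorder, with equivalence $=$, under
which the formulae of each type form a distributive lattice with bounds $\fa$
and $\tr$. The quotient by $=$ is the Lindenbaum algebra $\LA(\sigma)$. The
type-specific axioms and rules are:
\begin{itemize}
\item Generators are monotone in their arguments, except that $\to$ is
antitone in its first.
\item $\bigwedge_i(\phi_i\times\psi_i)=
(\bigwedge_i\phi_i\times\bigwedge_i\psi_i)$. The operations $(\phi\to-)$,
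$(-\oplus\fa)$, $(\fa\oplus-)$ and $\Box$ preserve finite conjunctions, and
$(-)_\bot$ preserves binary ones.
\item The operations $(-\times\psi)$, $(\phi\times-)$, $(-\oplus\fa)$,
$(\fa\oplus-)$, $(-)_\bot$ and $\Diamond$ preserve finite disjunctions, and
$(\bigvee_i\phi_i\to\psi)=\bigwedge_i(\phi_i\to\psi)$.
\item $\Box\fa=\fa$ and $\Diamond\tr=\tr$.
\end{itemize}
All of these are valid directly from the definition of $\models$, so rewriting
by them preserves meaning. Two more axioms have side conditions:
\[\begin{array}{l@{\qquad}l@{\qquad}l}
({\to}\vee) & (\alpha\to\bigvee_i\psi_i)=\bigvee_i(\alpha\to\psi_i)
 & \text{if $\alpha$ is in CPNF,}\\
(\#) & \bigvee_i\alpha_i\leq\fa & \text{if no $\alpha_i$ satisfies $\Con$.}
\end{array}\]
Below, $\phi\leq\psi$ and $\phi=\psi$ always mean derivability.

\subsection*{Completeness}
\begin{lemma}[Normal Forms]\label{nf}
Every formula is provably equal to a disjunction of formulae in CPNF.
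\end{lemma}
\begin{proof}
Call a formula \emph{normal} if it is provably equal to such a disjunction.
Let $\alpha$ be a conjunction of two formulae in CPNF, or a generator with
arguments in CPNF, or $\Box$ applied to a disjunction of formulae in CPNF. If
$\Con(\alpha)$, then $\alpha$ is in CPNF; otherwise $\alpha=\fa$ by $(\#)$. In
either case $\alpha$ is normal.

By distributivity, the normal formulae are therefore closed under finite
conjunctions and disjunctions. Given a generator with normal arguments, replace
these by disjunctions of formulae in CPNF. For $\Box$ we are done. For the
other generators, the axioms for disjunction yield a lattice combination of
generators with arguments in CPNF; for an arrow, expand the left argument first
and then use $({\to}\vee)$.
\end{proof}

If a formula $\alpha$ has a least model, we denote it by $u_\alpha$. Since
formulae denote upper sets, we then have $\sem\alpha=\ua u_\alpha$ and
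\begin{equation}\label{ev}
g\models(\alpha\to\psi)\iff g(u_\alpha)\models\psi .
\end{equation}

\begin{lemma}[Least Models]\label{least}
Let $\alpha,\beta_1,\dots,\beta_m$ $(m\geq0)$ be formulae in PNF of the same
type.
\begin{enumerate}
\item[(i)] $\sem\alpha$ is open, and $\Ter(\alpha)$ holds iff
$\bot\not\models\alpha$.
\item[(ii)] If $\Con(\alpha)$, then $\alpha$ has a least model. Otherwise it
has no model.
\item[(iii)] If $\sem\alpha\subseteq\sem{\bigvee_l\beta_l}$, then
$\alpha\leq\bigvee_l\beta_l$.
\end{enumerate}
\end{lemma}
\begin{proof}
We argue for all types at once, by induction on the greatest depth of nesting
of generators in the given formulae. At depth $0$ these are all conjunctions of
copies of $\tr$, and $u_\alpha=\bot$. At positive depth, the type unfolds to
one headed by a constructor. The induction hypothesis then covers the formulae
in PNF that occur inside generators, and all conjunctions of these.

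Part~(i) need only be checked for a generator. An arrow denotes the whole space
if its antecedent has no model, and an open set by \eqref{ev} otherwise. The
other generators take open sets to open sets. Each clause for $\Ter$ spells out
the failure of the generator at $\bot$; recall that $\bot$ is $\{\bot\}$ in
$P_lD$ and is $D$ in $P_uD$.

Given (ii), part~(iii) follows from $(\#)$ when $\Con(\alpha)$ fails. When it
holds, $u_\alpha$ satisfies some $\beta_l$, and it suffices to derive
$\alpha\leq\theta$ for each generator $\theta$ that is a conjunct of this
$\beta_l$. So for each constructor we prove (ii), and then derive
$\alpha\leq\theta$ from $u_\alpha\models\theta$.

\case{Product}
Collecting conjuncts gives $\alpha=(\alpha_1\times\alpha_2)$. This has a model
iff both $\alpha_k$ do, which is $\Con(\alpha)$, and then
$u_\alpha=(u_{\alpha_1},u_{\alpha_2})$. If this pair satisfies
$(\gamma_1\times\gamma_2)$, then $\alpha_k\leq\gamma_k$ for $k=1,2$ by
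induction, and monotonicity applies.

\case{Sum}
Here $\alpha=(\alpha_1\oplus\fa)\wedge(\fa\oplus\alpha_2)$. The sum is a lower
set in the product. So $\alpha$ has a model iff $(u_{\alpha_1},u_{\alpha_2})$
exists and has a coordinate equal to $\bot$, which is $\Con(\alpha)$. This pair
is then $u_\alpha$, and we finish as for products.

\case{Lifting}
If $\alpha$ is the empty conjunction, then $u_\alpha=\bot$, which satisfies no
generator. Otherwise $\alpha=(\alpha_1)_\bot$. This has a model iff $\alpha_1$
does, and then $u_\alpha=\up(u_{\alpha_1})$. If $u_\alpha\models(\gamma)_\bot$,
then $\alpha_1\leq\gamma$ by induction, so $\alpha\leq(\gamma)_\bot$.

\case{Lower powerdomain}
Let $\alpha=\bigwedge_i\Diamond\alpha_i$. As $\Diamond\tr=\tr$, we may assume
that there is at least one conjunct. There is no model unless every $\alpha_i$
has one, and in that case $u_\alpha=\bigcup_i\da u_{\alpha_i}$. If
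$u_\alpha\models\Diamond\gamma$, then some $u_{\alpha_i}$ satisfies $\gamma$,
so $\alpha\leq\Diamond\alpha_i\leq\Diamond\gamma$ by induction.

\case{Upper powerdomain}
Collecting conjuncts and distributing gives $\alpha=\Box\bigvee_h\gamma_h$,
where the $\gamma_h$ are the conjunctions in the definition of $\Con(\alpha)$.
The set $U=\sem{\bigvee_h\gamma_h}$ is a finite union of principal upper sets,
hence compact, and it is non-empty iff $\Con(\alpha)$. If it is empty there is
no model, and otherwise $u_\alpha=U$. If $U\models\Box\psi$, then
$\gamma_h\leq\psi$ for every $h$ by induction, so $\alpha\leq\Box\psi$.

\case{Function space}
Let $\alpha=\bigwedge_{i\in I}(\alpha_i\to\gamma_i)$. For an argument $a$, put
\[ I_a=\{i\in I : a\models\alpha_i\},\qquad
\gamma_a=\bigwedge\nolimits_{i\in I_a}\gamma_i . \]
Then $g\models\alpha$ iff $g(a)\models\gamma_a$ for all $a$. The formula
$\bigwedge_{j\in J}\alpha_j$ has a model iff $J$ lies within some $I_a$. So
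$\Con(\alpha)$ says that every $\gamma_a$ has a model, and without this
$\alpha$ has none. Given $\Con(\alpha)$, let $u(a)$ be the least model of
$\gamma_a$. The finite set $I_a$ grows with $a$. As the $\sem{\alpha_i}$ are
open, its value at a directed supremum is attained at a member of the directed
set. Hence $u$ is continuous, and it is the least model of $\alpha$.

Suppose that $u\models(\beta\to\beta')$. If $\beta$ has no model, then
$\beta\leq\fa$ by induction, so
$\alpha\leq\tr=(\fa\to\beta')\leq(\beta\to\beta')$. Otherwise take
$a=u_\beta$. By induction, $\beta\leq\alpha_i$ for $i\in I_a$, and
$\gamma_a\leq\beta'$. Therefore
\[ \alpha\leq\bigwedge\nolimits_{i\in I_a}(\beta\to\gamma_i)
=(\beta\to\gamma_a)\leq(\beta\to\beta').\qedhere \]
\end{proof}

\begin{theorem}[Soundness and Completeness]\label{complete}
For formulae $\phi,\psi$ of any type, $\phi\leq\psi$ iff
$\sem\phi\subseteq\sem\psi$. Moreover, $\sem\phi$ is compact-open.
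\end{theorem}
\begin{proof}
The axioms $(\#)$ and $({\to}\vee)$ are valid by Lemma~\ref{least}(ii) and
\eqref{ev}, so the system is sound. We may therefore assume, by
Lemma~\ref{nf}, that $\phi$ and $\psi$ are disjunctions of formulae in CPNF.
Completeness is then Lemma~\ref{least}(iii), applied to each disjunct of
$\phi$. Finally, $\sem\phi$ is a finite union of open sets $\ua u_\alpha$.
\end{proof}

\subsection*{Duality}
So far we have used only that a recursive type is isomorphic to its unfolding.
Minimality enters in the next proof, and nowhere else.

\begin{proposition}[Approximation]\label{approx}
Every $d\in\Dom(\sigma)$ is the directed supremum of
$\{u_\alpha : d\models\alpha\}$.
\end{proposition}
\begin{proof}
The set is directed because formulae in PNF are closed under finite
conjunctions. Let $r_\sigma(d)$ be its supremum. Then
$r_\sigma\sqsubseteq\id$, and $r_\sigma$ is continuous because each
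$\sem\alpha$ is open. A recursive type and its unfolding have the same map $r$.
Write $a\lesssim b$ if $b$ satisfies every formula that $a$ does. From
Lemma~\ref{nf} and the definition of $r$ we get
\[ d\lesssim r(d),\qquad\qquad a\lesssim b\ \Longrightarrow\ r(a)\sqsubseteq b. \]
We claim that, at a type headed by a constructor $F$,
\[ d\lesssim d'\ \Longrightarrow\ F(r,r)(d)\sqsubseteq d'. \]
Taking $d'=r(d)$ then gives $F(r,r)\sqsubseteq r$, and Lemma~\ref{min} gives
$r=\id$, as required. So let $d\lesssim d'$.

\case{Product, sum and lifting}
The generators $(\phi\times\tr)$ and $(\tr\times\psi)$, or $(\phi\oplus\fa)$
and $(\fa\oplus\psi)$, show that $\lesssim$ holds in each coordinate. For
lifting, either $d=\bot$, or $d=\up(a)$ and $d'=\up(b)$ with $a\lesssim b$.

\case{Function space}
Let $a\models\alpha$. By \eqref{ev}, $d(u_\alpha)\lesssim d'(u_\alpha)$, so
$r(d(u_\alpha))\sqsubseteq d'(u_\alpha)\sqsubseteq d'(a)$. The supremum over
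all such $\alpha$ gives $r(d(r(a)))\sqsubseteq d'(a)$.

\case{Lower powerdomain}
Let $a\in d$. If $a\models\alpha$, then $d'\models\Diamond\alpha$, so
$u_\alpha\in d'$. As $d'$ is closed, it contains $r(a)$, and hence the closure
of $r[d]$.

\case{Upper powerdomain}
Let $b\in d'$, and suppose that each $a\in d$ satisfies a formula false at
$b$. Finitely many of these cover the compact set $d$. Their disjunction $\phi$
has $d\models\Box\phi$ and $d'\not\models\Box\phi$, a contradiction. So
$a\lesssim b$ for some $a\in d$. Thus $d'\subseteq\ua r[d]$.
\end{proof}

\begin{theorem}[Stone Duality]\label{duality}
For every type $\sigma$:
\begin{enumerate}
\item[(i)] $\phi\mapsto\sem\phi$ induces a lattice isomorphism
$\LA(\sigma)\cong K\Omega(\Dom(\sigma))$;
\item[(ii)] $d\mapsto\Th(d)=\{\phi : d\models\phi\}$ induces a homeomorphism,
and hence an order isomorphism, $\Dom(\sigma)\cong\Spec\LA(\sigma)$.
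\end{enumerate}
\end{theorem}
\begin{proof}
(i) If $d$ lies in an open set $U$, then by Proposition~\ref{approx} so does
some $u_\alpha$ with $d\models\alpha$, and then $d\in\sem\alpha\subseteq U$.
So the sets $\sem\alpha$ form a base, and each compact-open set is a finite
union of them. The rest is Theorem~\ref{complete}.

(ii) By soundness $\Th(d)$ is a prime filter, and by Proposition~\ref{approx}
it determines $d$. Let $\xi$ be any prime filter. Its members in PNF satisfy
$\Con$, by $(\#)$, and are closed under finite conjunctions. So we can form the
directed supremum $d=\bigsqcup\{u_\alpha : \alpha\in\xi\}$, and
\[ d\models\phi\iff\exists\alpha\in\xi.\ u_\alpha\models\phi
\iff\exists\alpha\in\xi.\ \alpha\leq\phi\iff\phi\in\xi . \]
The first step holds because $\sem\phi$ is open, the second by
Theorem~\ref{complete}, and the third by Lemma~\ref{nf} and primeness. Thus
$\Th$ is a bijection. It matches the basic open sets $\sem\phi$ with those of
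the spectrum.
\end{proof}

\noindent\textbf{Remark.}
The proof also allows parameters, as in \cite[Section~3.5]{Abr87}. Let a type
constant denote a domain $D$, and give it any theory with Lindenbaum algebra
$K\Omega(D)$. Regard its formulae as atoms of depth $0$. Count them as in PNF
when they denote empty or principal upper sets, and define $\Con$ and $\Ter$
on them semantically. Bounded completeness keeps PNF closed under conjunction.
At this type Lemmas~\ref{nf} and~\ref{least} hold by hypothesis, and $r=\id$
because $D$ is algebraic. The inductions are otherwise unchanged.

\section{Programs as Elements: Endogenous Logic}
\subsection*{Syntax, Semantics and Axiomatisation}
The terms and rules are those of \cite[Section~4.3]{Abr87}. Variables are
typed. An environment $\rho$ assigns to each variable a point of its type, and
an assumption $\Gamma$ assigns to it a formula. The relations
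$\rho\models\Gamma$ and $\Gamma\leq\Delta$ are defined pointwise. Assertions
have the form $M,\Gamma\vdash\phi$, and there are three structural rules:
\[ ({\vdash}\wedge)\ \frac{\{M,\Gamma\vdash\phi_i\}_i}
 {M,\Gamma\vdash\bigwedge_i\phi_i}\qquad
({\vdash}\vee)\ \frac{\{M,\Gamma[x\mapsto\phi_i]\vdash\psi\}_i}
 {M,\Gamma[x\mapsto\bigvee_i\phi_i]\vdash\psi} \]
\[ ({\vdash}{\leq})\ \frac{\Gamma\leq\Delta\quad M,\Delta\vdash\phi\quad
 \phi\leq\psi}{M,\Gamma\vdash\psi}. \]
Table~\ref{terms} lists each term former with its value and its rule. There,
$m=\sem M\rho$, $n=\sem N\rho$ and $n[a]=\sem N\rho[x\mapsto a]$, and likewise
for $N_1$, $N_2$ and for the variable $y$. A premise $M:\phi$ abbreviates
$M,\Gamma\vdash\phi$, and $N[\phi]:\psi$ abbreviates
$N,\Gamma[x\mapsto\phi]\vdash\psi$. The last column is the formula concluded
for the term under $\Gamma$. Terms are typed in the way these entries require.
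In particular $\star$ has type $\mathbf 1$, and $\mathsf{fold}$ and
$\mathsf{unfold}$ pass between a recursive type and its unfolding.

\begin{table}[t]
\centering\footnotesize
\renewcommand{\arraystretch}{1.2}
$\begin{array}{|l|l|l|l|}\hline
\text{term}&\text{value}&\text{premises}&\text{conclusion}\\ \hline
x & \rho x & & \Gamma x\\
\star & \bot & \text{(no rule)} & \\ \hline
(M,N) & (m,n) & M:\phi,\ \ N:\psi & (\phi\times\psi)\\
\imath(M) & (m,\bot) & M:\phi & (\phi\oplus\fa)\\
\jmath(M) & (\bot,m) & M:\phi & (\fa\oplus\phi)\\
\up(M) & \up(m) & M:\phi & (\phi)_\bot\\
\sing M_l & \da m & M:\phi & \Diamond\phi\\
\sing M_u & \ua m & M:\phi & \Box\phi\\
M\uplus_lN & m\cup n & M:\Diamond\phi\ \text{ or }\ N:\Diamond\phi
 & \Diamond\phi\\
M\uplus_uN & m\cup n & M:\Box\phi,\ \ N:\Box\phi & \Box\phi\\
\mathsf{fold}(M),\ \mathsf{unfold}(M) & m & M:\phi & \phi\\ \hline
\lambda x.N & a\mapsto n[a] & N[\phi]:\psi & (\phi\to\psi)\\
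MN & m(n) & M:(\phi\to\theta),\ \ N:\phi & \theta\\
M\otimes_lN & m\times n & M:\Diamond\phi,\ \ N:\Diamond\psi
 & \Diamond(\phi\times\psi)\\
M\otimes_uN & m\times n & M:\Box\phi,\ \ N:\Box\psi
 & \Box(\phi\times\psi)\\ \hline
\mathsf{let}\ M\ \mathsf{be}\ (x,y).N & n[a,b]\text{ if }m=(a,b)
 & M:(\phi\times\psi),\ \ N[\phi,\psi]:\theta & \theta\\
\mathsf{cases}\ M\ \mathsf{of}\ \imath(x).N_1
 & n_1[a]\text{ if }m=(a,\bot)\neq\bot
 & M:(\phi\oplus\fa),\ \phi\da,\ N_1[\phi]:\theta & \theta\\
\qquad\mathsf{else}\ \jmath(y).N_2 & n_2[b]\text{ if }m=(\bot,b)\neq\bot
 & M:(\fa\oplus\psi),\ \psi\da,\ N_2[\psi]:\theta & \theta\\
\mathsf{lift}\ M\ \mathsf{to}\ \up(x).N & n[a]\text{ if }m=\up(a)
 & M:(\phi)_\bot,\ \ N[\phi]:\theta & \theta\\
\mathsf{over}\ M\ \mathsf{extend}\ \sing x_l.N
 & \text{closure of }\bigcup_{a\in m}n[a]
 & M:\Diamond\phi,\ \ N[\phi]:\Diamond\psi & \Diamond\psi\\
\mathsf{over}\ M\ \mathsf{extend}\ \sing x_u.N & \bigcup_{a\in m}n[a]
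 & M:\Box\phi,\ \ N[\phi]:\Box\psi & \Box\psi\\
\mu x.N & \text{least fixed point of }n[-]
 & \mu x.N:\phi,\ \ N[\phi]:\theta & \theta\\ \hline
\end{array}$
\caption{Terms, values and rules. There are two rules each for $\uplus_l$ and
$\mathsf{cases}$. The terms $\mathsf{cases}$ and $\mathsf{lift}$ have value
$\bot$ when $m=\bot$.}
\label{terms}
\end{table}

As usual, $\sem M\rho$ is continuous in $\rho$ and depends only on the values
of the free variables of $M$. We write $M,\Gamma\models\theta$ if
$\sem M\rho\models\theta$ for all $\rho\models\Gamma$.

\begin{theorem}[Soundness and Completeness for Programs]\label{programs}
For all $M$, $\Gamma$ and $\theta$, we have $M,\Gamma\vdash\theta$ iff
$M,\Gamma\models\theta$.
\end{theorem}

Once more we test at a least model. Call $\Gamma$ \emph{prime} if each
$\Gamma x$ is in PNF and has a model. In that case put
$\rho_\Gamma x=u_{\Gamma x}$.

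\begin{lemma}[Prime Completeness]\label{prime}
If $\Gamma$ is prime and $\sem Q\rho_\Gamma\models\theta$, then
$Q,\Gamma\vdash\theta$.
\end{lemma}
\begin{proof}
We use induction on the term $Q$, with the notation of Table~\ref{terms} for
$\rho=\rho_\Gamma$. By Lemma~\ref{nf}, $({\vdash}\wedge)$ and
$({\vdash}{\leq})$, we may take $\theta$ to be a generator in CPNF. A formula
true at $\bot$ equals $\tr$ by Theorem~\ref{complete}, and so is derivable for
every term. We may thus assume that $\bot\not\models\theta$. In particular, the
value of $Q$ is not $\bot$, which disposes of $\star$.

When $Q$ binds $x$ in an immediate subterm $N$, we have:
\begin{quote}
$(*)$\quad If $n[a]\models\psi$, then $N,\Gamma[x\mapsto\alpha]\vdash\psi$ for
some $\alpha$ true at $a$. If $a\neq\bot$, we can also arrange that
$\alpha\da$.
\end{quote}
Indeed, by Proposition~\ref{approx} and continuity, $n[u_\alpha]$ lies in the
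open set $\sem\psi$ for some $\alpha$ true at $a$. If $a\neq\bot$, directedness
lets us take $u_\alpha\neq\bot$, which means $\Ter(\alpha)$. Now apply the
induction hypothesis to $N$ and $\Gamma[x\mapsto\alpha]$. The same argument
works for two bound variables.

\case{Variables}
If $u_{\Gamma x}\models\theta$, then $\Gamma x\leq\theta$ by
Theorem~\ref{complete}.

\case{The second block of the table}
Here $\theta$ has the form of the conclusion. (For an injection, a generator of
the opposite summand that held at the value would hold at $\bot$.) The truth of
$\theta$ at the value says that the premises are true in $\rho_\Gamma$, so they
are derivable by induction.

\case{Abstraction}
Here $\theta$ is $(\alpha\to\beta)$ with $\Con(\alpha)$, and
$n[u_\alpha]\models\beta$. By induction,
$N,\Gamma[x\mapsto\alpha]\vdash\beta$.

\case{Application}
By Proposition~\ref{approx} and continuity, $m(u_\alpha)\models\theta$ for some
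$\alpha$ true at $n$. Then $m\models(\alpha\to\theta)$ by \eqref{ev}, and both
premises follow by induction.

\case{Tensor products}
Here $\theta$ is $\Diamond\chi$ or $\Box\chi$, and $\sem\chi$ contains a
product $K\times K'$ of compact sets. In the first case these are singletons
contained in $m$ and $n$; in the second they are $m$ and $n$ themselves. The
set $\sem\chi$ is a union of open rectangles. So the tube lemma gives open sets
$U\supseteq K$ and $U'\supseteq K'$ with $U\times U'\subseteq\sem\chi$. Since
formulae define a base closed under finite unions, we can shrink these to sets
$\sem\phi\supseteq K$ and $\sem\psi\supseteq K'$. The premises follow by
induction, and $(\phi\times\psi)\leq\chi$ by Theorem~\ref{complete}. Apply the
rule and then $({\vdash}{\leq})$.

\case{Let, cases, lift and lower extension}
The body satisfies $\theta$ at an argument taken from $m$. For $\mathsf{cases}$
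and $\mathsf{lift}$ this is because the value is not $\bot$. For lower
extension it is because an open set that meets the closure of a union meets
one of its members. Now $(*)$ supplies the premise for the body, and the side
condition for $\mathsf{cases}$. The premise for $M$ is then true at $m$, hence
derivable by induction.

\case{Upper extension}
For each $a\in m$ we have $n[a]\models\theta$, and $(*)$ gives a formula
$\alpha_a$. Finitely many of the sets $\sem{\alpha_a}$ cover $m$. The
corresponding disjunction $\phi$ has $N,\Gamma[x\mapsto\phi]\vdash\theta$ by
$({\vdash}\vee)$, and $M,\Gamma\vdash\Box\phi$ by induction.

\case{Recursion}
Let $a_0=\bot$ and $a_{k+1}=n[a_k]$. As $\sem\theta$ is open, it contains some
$a_k$. We show by induction on $k$ that each formula $\psi$ true at $a_k$ is
derivable for $\mu x.N$. The case $k=0$ was noted above. If
$a_{k+1}\models\psi$, then $(*)$ gives $N,\Gamma[x\mapsto\alpha]\vdash\psi$
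with $a_k\models\alpha$. Hence $\mu x.N,\Gamma\vdash\alpha$, and the rule
yields $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{programs}]
The structural rules are sound by Theorem~\ref{complete}. In each row of
Table~\ref{terms}, valid premises make the conclusion true at the displayed
value, by the definition of $\models$. For $\mathsf{cases}$, the side condition
excludes $\bot$ by Lemma~\ref{least}(i), and so determines the branch. For
$\mu$, use that the value is a fixed point.

Conversely, let $M,\Gamma\models\theta$. If some $\Gamma x$ has no model, then
$\Gamma x\leq\fa$, and the nullary case of $({\vdash}\vee)$ with
$({\vdash}{\leq})$ gives the result. Otherwise, replacing $\Gamma x$ by $\tr$
for all $x$ not free in $M$ preserves validity, and by $({\vdash}{\leq})$ it
suffices to treat this weaker assumption. Put the finitely many remaining
formulae $\Gamma x$ into normal form and split them by $({\vdash}\vee)$. We are
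left with valid assertions under prime assumptions, and Lemma~\ref{prime}
derives these.
\end{proof}

It follows that the program logic computes the denotation of a term, read as a
point of the spectrum.

\begin{corollary}
$\Th(\sem M\rho)=\{\theta : M,\Gamma\vdash\theta\text{ for some }\Gamma
\text{ with }\rho\models\Gamma\}$.
\end{corollary}
\begin{proof}
One inclusion is soundness. For the other, Proposition~\ref{approx} shows that
$\rho$ is the directed supremum of the $\rho_\Gamma$ with $\Gamma$ prime and
$\rho\models\Gamma$. Apply continuity and Lemma~\ref{prime}.
\end{proof}

\section{Further Directions}
\begin{enumerate}
\item The Plotkin powerdomain lies outside the theorem of \cite{Abr87} proved
here; it is added in \cite{Abr91}. In that setting a conjunction of prime
formulae can have several minimal models, so Lemma~\ref{least} would have to
change. We have not carried out this extension.
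\item Our proof separates completeness, which holds for any solutions of the
domain equations, from duality, which needs the minimal ones. For example, if
$\rec X.\,X\to X$ is interpreted by a non-trivial domain $D\cong(D\to D)$,
then every formula denotes $\varnothing$ or $D$, and $r$ is constantly $\bot$.
It may be useful to study $r$ for other non-minimal solutions, as a measure of
how much of the domain the logic describes.
\end{enumerate}

\end{document}
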